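\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\clf}{Cliff}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\tor}{\mathrm{tor}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[Clifford indices of K3 curves without wall-crossing]
{Higher rank Clifford indices of K3 curves\\ without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Clifford index, Lazarsfeld--Mukai bundle, K3 surface}

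\begin{abstract}
Let $C$ be a smooth curve of genus $g$ whose class generates the Picard group
of a K3 surface. Using Bridgeland stability conditions, Feyzbakhsh and Li
bounded the number of sections of a semistable bundle on $C$ and determined
the rank $r$ Clifford index of $C$ for $g\geq r^2\geq 4$. We give a short
proof of both statements which uses only slope stability of sheaves. The main
step is a bound for the largest Harder--Narasimhan slope of a
Lazarsfeld--Mukai bundle. The Clifford index is then found by one argument for
all ranks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$. A vector bundle $E$
on $C$ of rank $r$ and degree $d$ has \emph{Clifford index}
\[
\clf(E)=\frac1r\Big(d-2\big(h^0(C,E)-r\big)\Big).
\]
Following Lange and Newstead \cite{LN}, we write $\clf_r(C)$ for the least
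value of $\clf(E)$ among semistable bundles of rank $r$ with $d\leq r(g-1)$
and $h^0(C,E)\geq 2r$. We give an elementary proof of the following theorem of
Feyzbakhsh and Li.

\begin{Thm}[{\cite[Theorem 1.1]{FL}}]\label{main}
Suppose that $X$ is a complex K3 surface whose Picard group is generated by an
ample class $H$, and that $C\in|H|$ is a smooth curve of genus $g$. Every
semistable bundle $E$ on $C$ of rank $r$ and degree $d\leq r(g-1)$ satisfies
\begin{equation}\label{eq:main}
h^0(C,E)<r+\frac{g}{4r(g-1)^2}\,d^2+\frac rg .
\end{equation}
Moreover, if $r\geq2$ and $g\geq r^2$, then
\[
\clf_r(C)=\frac2r(g-1)-\frac2r\left\lfloor\frac gr\right\rfloor .
\]
\end{Thm}

For $r=2$ the second statement is due to Bakker and Farkas \cite{BF}. In
higher rank the minimum is attained by restrictions of Lazarsfeld--Mukai
bundles to $C$. These were studied as counterexamples to Mercat's conjecture
\cite{Me} in \cite{FO} for rank three, in \cite{AFO} for rank four, and in
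\cite{Fe1} for all higher ranks. The bound \eqref{eq:main} has recently been
applied to Butler's conjecture in \cite{FNO}.

The proof in \cite{FL} takes place in the derived category of $X$. It locates
the first wall for the push-forward of $E$ in a plane of Bridgeland stability
conditions, and then bounds $h^0(C,E)$ by the length of a limiting
Harder--Narasimhan polygon, using \cite{Fe2}. The formula for $\clf_r(C)$ also
needs the existence theorem for stable sheaves on $X$, the restriction theorem
of \cite{Fe1}, and a case analysis of polygon lengths, done separately for
$r=2$, $r=3$ and $r\geq4$.

None of these ingredients is used here. We need only slope filtrations of
sheaves, Riemann--Roch and Serre duality, together with the classical
Brill--Noether existence theorem to construct a bundle which attains the
minimum. We do not discuss the results of \cite{FL} on plane curves.

\subsection{Approach}
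Let $\iota\colon C\hookrightarrow X$ be the inclusion, and let $F$ be the
kernel of the evaluation map $H^0(C,E)\otimes\cO_X\to\iota_*E$. Its rank is
$h^0(C,E)$. We filter $F$ by slope stable sheaves and apply Mukai's inequality
to each factor. The factors are controlled by one observation: the equation of
$C$ multiplies any sheaf $N$ into the kernel of any map $N\to\iota_*E$, so
passing to the kernel lowers the extreme slopes by at most one
(Lemma \ref{lem:shift}).

Put $\beta=d/(rH^2)$. A first use of this observation shows that, unless
$\beta$ is very small, all slopes of $F$ are at most $-1/(g\beta)$
(Proposition \ref{prop:top}). A second use deals with the factors of slope
less than $\beta-1$, and \eqref{eq:main} follows by concavity. For the
Clifford index, we show that a counterexample would give a bundle with exactly
two stable factors, and Proposition \ref{prop:top} excludes this.

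The closest earlier argument is the rank two proof of Bakker and Farkas
\cite[Section 2]{BF}, which builds on Lazarsfeld's \cite{Laz}. They consider a
destabilizing subsheaf $G\subset F$, the quotient of the trivial bundle by
$G$, its torsion, and multiplication by the equation of $C$. We take all of
these from them. In their situation $F$ has at most two stable factors, and
the new point here is the control of arbitrarily many. When $E$ is a line
bundle, such filtrations are a familiar tool; see \cite{LC,AH}. Our numerical
choices are guided by \cite[Section 3]{FL}: the slopes $\beta-1$ and $\beta$
bound their first wall, Lemma \ref{lem:shift} corresponds to their estimate
for its width, and the constants $\tau$ and $\sigma$ below give the directions
of two sides of their triangle.

\subsection*{Generalization}
As in \cite{FL}, it is enough to assume that $H.D$ is a multiple of $H^2$ for
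every divisor $D$ on $X$; see Section \ref{sec:picard}.

\section{Review: slope stability, Lazarsfeld--Mukai bundles}

Let $X$, $H$ and $C$ be as in Theorem \ref{main}, so that $H^2=2g-2$ and
$g\geq 2$. For a coherent sheaf $S$ on $X$ put
\[
\delta(S)=\frac{H.\ch_1(S)}{H^2}\in\Z,\qquad
\mu(S)=\frac{\delta(S)}{\rk S}\quad\text{if }\rk S>0 .
\]
Torsion sheaves have $\delta\geq0$. By Riemann--Roch,
$\chi(S)=2\rk S+\ch_2(S)$. In particular, a bundle $T$ of rank $t$ on $C$
satisfies
\begin{equation}\label{eq:push}
\delta(\iota_*T)=t,\qquad \ch_2(\iota_*T)=\chi(T)=\deg T-t(g-1).
\end{equation}

Let $S$ be torsion-free. Refining its Harder--Narasimhan filtration gives a
filtration whose factors $S_1,\dots,S_n$ are torsion-free and slope stable,
with $\mu(S_1)\geq\dots\geq\mu(S_n)$; see \cite[Section 1.6]{HL}. We call the
$S_i$ the \emph{stable factors} of $S$, and the numbers $\mu(S_i)$ the
\emph{slopes} of $S$. The largest one, $\mu^+(S)$, is the maximal slope of a
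nonzero subsheaf. The smallest one, $\mu^-(S)$, is the minimal slope of a
nonzero torsion-free quotient. Conditions on the slopes of the zero sheaf are
vacuous.

A slope stable sheaf $S$ is simple, so $\chi(S,S)\leq2$ by Serre duality. If
$S$ has rank $a$, then $\chi(S,S)=2a^2+2a\ch_2(S)-\ch_1(S)^2$. This gives
Mukai's inequality \cite{Mu}:
\begin{equation}\label{eq:mukai}
\ch_2(S)\leq\frac{(g-1)\,\delta(S)^2+1}{a}-a .
\end{equation}

The next two lemmas are standard; compare \cite{Laz} and
\cite[Section 2]{BF}.

\begin{Lem}\label{lem:gg}
Let $S\neq0$ be a torsion-free sheaf which is generically generated by its
sections. Then $\mu^-(S)\geq0$, and $S$ is a trivial bundle if
$\delta(S)\leq0$.
\end{Lem}

\begin{proof}
Choose an injection $\cO_X^{\oplus\rk S}\to S\subset S^{\vee\vee}$. Its
determinant is a nonzero section of $\det S$, so $\delta(S)\geq0$. If
$\delta(S)=0$, this section vanishes nowhere, and the three sheaves coincide.
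The torsion-free quotients of $S$ are again generically generated, so
$\mu^-(S)\geq0$.
\end{proof}

\begin{Def}
Let $E$ be a vector bundle on $C$ and let $0\neq W\subset H^0(C,E)$ be a
subspace. Let $E_W\subset E$ be the subsheaf generated by $W$. The
\emph{Lazarsfeld--Mukai bundle} $F_W$ is the kernel in
\begin{equation}\label{eq:LM}
0\to F_W\to W\otimes\cO_X\to\iota_*E_W\to0 .
\end{equation}
\end{Def}

The sheaf $F_W$ is locally free, because $\iota_*E_W$ has projective dimension
one. We have $\rk F_W=\dim W$, $\delta(F_W)=-\rk E_W$ and $H^0(X,F_W)=0$.

\begin{Lem}\label{lem:LM}
We have $\mu^+(F_W)<0$. If $\Hom(E_W,\cO_C)=0$, then also $\mu^-(F_W)>-1$.
\end{Lem}

\begin{proof}
The first stable factor $S_1$ is saturated in $F_W$, hence locally free. Its
dual is generically generated by $W^\vee$. If $\delta(S_1)\geq0$, then $S_1$
is trivial by Lemma \ref{lem:gg}, which contradicts $H^0(X,F_W)=0$.

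Since $F_W$ contains $W\otimes\cO_X(-H)$, the twist $S_n(H)$ of the last
stable factor is generically generated. If $\mu(S_n)\leq-1$, then $S_n(H)$ is
trivial, so $\Hom(F_W,\cO_X(-H))\neq0$. By \eqref{eq:LM} and Serre duality on
$X$ and on $C$, this space embeds in
\[
\Ext^1(\iota_*E_W,\cO_X(-H))\cong H^1(C,E_W\otimes\omega_C)^\vee
\cong\Hom(E_W,\cO_C).\qedhere
\]
\end{proof}

\section{Bounds for the number of sections}\label{sec:bounds}

This section contains the proof of \eqref{eq:main}. Let $E$ be a semistable
bundle on $C$ of rank $r$ and degree $d\leq r(g-1)$. If $d\leq0$, the sections
of $E$ generate a subsheaf of degree at most zero. This subsheaf is then
trivial, so $h^0(C,E)\leq r$ and \eqref{eq:main} holds. We therefore assume
$d>0$.

\subsection{The largest slope of a Lazarsfeld--Mukai bundle}
The function $\varphi(x)=x-g/x$ is an increasing concave bijection from
$(0,\infty)$ to $\mathbb R$. Put
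\[
\beta=\frac{d}{r(2g-2)}\in\Big(0,\frac12\Big]
\]
and
\[
\tau=\varphi(g\beta)=g\beta-\frac1\beta,\qquad
\sigma=2-g(1-\beta),\qquad \nu=(g-1)(2\beta-1).
\]
These constants satisfy
\begin{equation}\label{eq:constants}
\nu=\beta\tau+(1-\beta)\sigma,\qquad \tau-\sigma=g-2-\frac1\beta .
\end{equation}

\begin{Lem}\label{lem:ch2}
Let $S$ be a coherent sheaf on $X$.
\begin{enumerate}
\item If $S\subset\iota_*E$, then $\ch_2(S)\leq\nu\,\delta(S)$.
\item If $S$ is torsion-free with slopes in $[0,\beta]$, then
$\ch_2(S)\leq\tau\,\delta(S)$.
\item If $S$ is torsion-free with slopes in $[\beta-1,0]$, then
$\ch_2(S)\leq\sigma\,\delta(S)$.
\item If $S$ is stable of slope $-1/x<0$, then
$\ch_2(S)\leq\varphi(x)\,\delta(S)$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:push}, part (a) restates the semistability of $E$. In the other
parts we may assume by additivity that $S$ is stable, of rank $a$ and slope
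$y$. Then \eqref{eq:mukai} reads
\[
\ch_2(S)\leq a\big((g-1)y^2+a^{-2}-1\big).
\]
If $y=0$, this gives $\ch_2(S)\leq0$, as required. If $y\neq0$, then
$a^{-1}\leq|y|$, so $\ch_2(S)\leq(gy-1/y)\,\delta(S)$. This proves (b) and
(d). If $\beta-1\leq y<0$, then $a^{-1}\leq y+1$, so
$\ch_2(S)\leq(gy+2)\,\delta(S)\leq\sigma\,\delta(S)$. This proves (c).
\end{proof}

\begin{Lem}\label{lem:shift}
Let $0\to K\to N\to\iota_*T$ be exact, where $T$ is a sheaf on $C$ and $K$ is
torsion-free. Then the torsion subsheaf $N_\tor$ embeds in $\iota_*T$. If
$K\neq0$, then
\[
\mu^+(K)\geq\mu^+(N/N_\tor)-1\qquad\text{and}\qquad
\mu^-(K)\geq\mu^-(N/N_\tor)-1 .
\]
\end{Lem}

\begin{proof}
The first claim holds because $K\cap N_\tor=0$. Multiplication by the equation
of $C$ maps $N(-H)$ into $K$, and it is an isomorphism away from $C$. Hence it
identifies $(N/N_\tor)(-H)$ with a subsheaf $K'\subset K$ of full rank. Clearly
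$\mu^+(K')\leq\mu^+(K)$. The image of $K'$ in the last stable factor of $K$
has full rank, so its slope is at most $\mu^-(K)$. Thus
$\mu^-(K')\leq\mu^-(K)$.
\end{proof}

\begin{Prop}\label{prop:top}
Let $0\neq W\subset H^0(C,E)$, and write $\mu^+(F_W)=-1/x$. Then
\[
x\leq g\beta\quad\text{if }(g-2)\beta\geq1,\qquad\qquad
x<1+2\beta\quad\text{if }(g-2)\beta<1 .
\]
\end{Prop}

\begin{proof}
Let $G$ be the first stable factor of $F_W$, and put $N=(W\otimes\cO_X)/G$.
Cutting the Harder--Narasimhan filtration of $N/N_\tor$ at $\beta$ gives an
exact sequence
\[
0\to P\to N\to Q\to0 ,
\]
where $P/P_\tor$ has slopes greater than $\beta$ and $Q$ is torsion-free with
slopes at most $\beta$. As $Q$ is globally generated, its slopes lie in
$[0,\beta]$.

The evaluation map induces a map $P\to\iota_*E$. Let $K$ be its kernel and
$\iota_*T$ its image. Since $K\subset F_W/G$, the sheaf $K$ is torsion-free
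with negative slopes. By Lemma \ref{lem:shift}, these slopes are greater than
$\beta-1$. Consider the non-negative integers $q=\delta(Q)$, $t=\rk T$ and
$k=-\delta(K)$. We have $k\leq(1-\beta)\rk K$ and
$t-k=\delta(P)\geq\beta\rk K$. Eliminating $\rk K$ gives
\begin{equation}\label{eq:kt}
k\leq(1-\beta)t .
\end{equation}
Put $c=-\delta(G)=\delta(N)=q+t-k>0$. The four parts of Lemma \ref{lem:ch2}
give
\begin{equation}\label{eq:top}
c\,\varphi(x)\leq-\ch_2(G)=\ch_2(N)\leq\tau q+\nu t-\sigma k .
\end{equation}

If $(g-2)\beta\geq1$, then $\tau\geq\sigma$. By \eqref{eq:constants} and
\eqref{eq:kt},
\[
\tau q+\nu t-\sigma k=\tau c-(\tau-\sigma)\big((1-\beta)t-k\big)\leq\tau c .
\]
So $\varphi(x)\leq\tau=\varphi(g\beta)$. If $(g-2)\beta<1$, then
$\tau<\nu<\sigma$, and the right side of \eqref{eq:top} is at most $\nu c$. So
\[
\varphi(x)\leq\nu
=\varphi(1+2\beta)-\frac{4\beta\big(1-(g-2)\beta\big)}{1+2\beta}
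<\varphi(1+2\beta).\qedhere
\]
\end{proof}

\subsection{The quadratic bound}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
We may assume $W=H^0(C,E)\neq0$. With $F=F_W$, the claim is
\[
\rk F<r\Big(1+g\beta^2+\frac1g\Big).
\]
If $(g-2)\beta<1$, then Proposition \ref{prop:top} and $-\delta(F)\leq r$ give
$\rk F<(1+2\beta)r$. This is enough, since $2\beta\leq g\beta^2+1/g$. From now
on $(g-2)\beta\geq1$, so that $\sigma\leq\nu\leq\tau$.

\medskip
\textbf{Step 1.} We bound the rank of each stable factor of slope at least
$\beta-1$.

Define $x_0>0$ by $\varphi(x_0)=\sigma$, and put $p=1-\beta$. Since
$p\geq1/2$, we have $\varphi(1/p)=1/p-gp\leq\sigma$. For $u=(1+1/g)/p>1$ we
have $\varphi(u)=u+1/u-gp>\sigma$. Hence
\begin{equation}\label{eq:x0}
1\leq(1-\beta)x_0<1+\frac1g .
\end{equation}
Choose an increasing affine function $L$ with $L(\sigma)=x_0$ and
$L(\tau)=g\beta$. (If $\sigma=\tau$, the two conditions coincide.) By
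\eqref{eq:constants},
\[
B:=L(\nu)=g\beta^2+(1-\beta)x_0 .
\]
In view of \eqref{eq:x0}, it suffices to prove that $\rk F\leq Br$.

Let $G\subset F$ be the step of the Harder--Narasimhan filtration such that
$G$ has slopes at least $\beta-1$ and $M=F/G$ has slopes less than $\beta-1$.
For each stable factor $S_i$ of $G$ write
\[
\delta(S_i)=-k_i,\qquad \rk S_i=k_ix_i,\qquad \ch_2(S_i)=-k_iz_i .
\]
Then $k_i>0$. Proposition \ref{prop:top} gives $x_i\leq g\beta$, and Lemma
\ref{lem:ch2} gives $z_i\geq\sigma$ and $z_i\geq\varphi(x_i)$. We claim that
\begin{equation}\label{eq:chord}
x_i\leq L(z_i).
\end{equation}
If $x_i\leq x_0$, then $x_i\leq L(\sigma)\leq L(z_i)$. Otherwise
$x_i\in[x_0,g\beta]$. The concave function $L\circ\varphi$ fixes both ends of
this interval, so $x_i\leq L(\varphi(x_i))\leq L(z_i)$.

\medskip
\textbf{Step 2.} We add up these bounds and account for $M$.

The sheaf $N=(W\otimes\cO_X)/G$ maps to $\iota_*E$ with kernel $M$. By Lemmas
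\ref{lem:shift} and \ref{lem:gg}, $N_\tor$ embeds in $\iota_*E$ and
$Q=N/N_\tor$ has slopes in $[0,\beta]$. Put $t=\delta(N_\tor)$,
$q=\delta(Q)$ and $m=\rk Q=\rk M$. We have
$q+t-\rk E_W=\delta(M)\leq(\beta-1)m$, and therefore
\begin{equation}\label{eq:budget}
0\leq q\leq\beta m,\qquad t+q+(1-\beta)m\leq r .
\end{equation}
Moreover $\sum k_i=\delta(N)=q+t$, and
$\sum k_iz_i=\ch_2(N)\leq\tau q+\nu t$ by Lemma \ref{lem:ch2}. As $L$ is affine
and increasing, \eqref{eq:chord} yields
\[
\rk G\leq\sum k_iL(z_i)\leq qL(\tau)+tL(\nu)=g\beta q+Bt .
\]
Finally, we have
\[
g\beta q+m\leq B\big(q+(1-\beta)m\big).
\]
Indeed, both sides are affine in $q\in[0,\beta m]$. At $q=0$ the inequality
follows from $(1-\beta)B\geq(1-\beta)x_0\geq1$, and at $q=\beta m$ it follows
from $B\geq g\beta^2+1$. With \eqref{eq:budget} we conclude that
\[
\rk F=\rk G+m\leq B\big(t+q+(1-\beta)m\big)\leq Br.\qedhere
\]
\end{proof}

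\section{Clifford indices in higher rank}

We turn to the second part of Theorem \ref{main}. Fix $r\geq2$ with
$g\geq r^2$, and put $s=\lfloor g/r\rfloor$. Then
\begin{equation}\label{eq:s}
s\geq r\qquad\text{and}\qquad g+1\leq r(s+1)\leq(r+1)s .
\end{equation}
We must show that $r\clf_r(C)=2g-2-2s$.

\subsection{The case of Picard number one}
We begin with a bundle which attains this value. Its semistability is a case
of the restriction theorem in \cite{Fe1}. We check it directly, by the method
of Bogomolov and Langer; see \cite[Section 7.3]{HL} and
\cite[Theorem 5.2]{Lan}.

\begin{Prop}\label{prop:example}
There is a semistable bundle on $C$ of rank $r$ and degree $2g-2$ with at
least $r+s$ independent sections. Hence $r\clf_r(C)\leq2g-2-2s$.
\end{Prop}

\begin{proof}
The Brill--Noether existence theorem \cite[Chapter V, Theorem 1.1]{ACGH} says
that if $g-rs\geq0$, then every smooth curve of genus $g$ has a line bundle $A$
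of degree $g-1+r-s$ with $h^0(A)\geq r$. Take such an $A$ on $C$ and a
subspace $W\subset H^0(C,A)$ of dimension $r$. Since $\delta(F_W)=-1$, Lemma
\ref{lem:LM} shows that $F_W$ has only one stable factor. So $V=F_W^\vee$ is a
stable bundle of rank $r$ with $\delta(V)=1$, and
\[
\chi(V)=\chi(F_W)=2r-\chi(A_W)\geq2r-\chi(A)=r+s .
\]
In particular $\ch_2(V)\geq0$. Stability gives $H^2(X,V)=0$ and
$H^0(X,V(-H))=0$. Hence $V|_C$, which has degree $2g-2\leq r(g-1)$, has at
least $r+s\geq2r$ independent sections.

Let $T$ be a quotient bundle of $V|_C$ of rank $t$, with $0<t<r$. The kernel
$K$ of $V\to\iota_*T$ has $\delta(K)=1-t\leq0$. By stability, every subsheaf
of $V$ of rank less than $r$ also has $\delta\leq0$. Thus $\mu^+(K)\leq0$, and
$\mu^-(K)>-1$ by Lemma \ref{lem:shift}. A stable factor $S$ of $K$ therefore
has $\delta(S)=-k$ with $0\leq k\leq t-1$, and has rank at least $k+1$. By
\eqref{eq:mukai},
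\[
\ch_2(S)\leq(g-1)\frac{k^2}{k+1}\leq(g-1)\,k\,\frac{t-1}{t}.
\]
Summing over the factors gives $\ch_2(K)\leq(g-1)(t-1)^2/t$. So
\[
\deg T=t(g-1)+\ch_2(V)-\ch_2(K)\geq(g-1)\Big(2-\frac1t\Big)
\geq(2g-2)\frac{t}{t+1}\geq(2g-2)\frac tr ,
\]
and $V|_C$ is semistable.
\end{proof}

For the opposite inequality we use the additive, integer-valued function
\[
\gamma(S)=-(g+1)\,\delta(S)-\chi(S).
\]
On Lazarsfeld--Mukai bundles it measures the Clifford index: by
\eqref{eq:push} and \eqref{eq:LM},
\begin{equation}\label{eq:gammaF}
\gamma(F_W)=\deg E_W-2(\dim W-\rk E_W).
\end{equation}

\begin{Lem}\label{lem:gamma}
Let $S$ be a stable sheaf with $\delta(S)=-k$ and rank $a=k+l$, where
$k,l\geq1$ and $a/k\leq g/2$. Then
\begin{equation}\label{eq:gamma}
\gamma(S)\geq\frac{(g-1)kl-1}{a}+k-l .
\end{equation}
Moreover:
\begin{enumerate}
\item if $l\geq k$, then $\gamma(S)\geq k(g/2-1)$, and the inequality is
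strict when $g$ is odd;
\item if $l<k$, then $\gamma(S)\geq(g-1)kl/a$.
\end{enumerate}
In both cases $\gamma(S)\geq g/2-1$.
\end{Lem}

\begin{proof}
By \eqref{eq:mukai}, $\chi(S)\leq a+((g-1)k^2+1)/a$. This is
\eqref{eq:gamma}, and (b) follows from it. In case (a), the number $x=a/k$
lies in $[2,g/2]$, so
\[
\chi(S)\leq k\Big(x+\frac gx\Big)\leq k\Big(2+\frac g2\Big).
\]
Equality throughout forces $k=1$, and then $g$ is even because $\chi(S)$ is an
integer. The last claim is clear in case (a), and follows from $k/a>1/2$ in
case (b).
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
Let $E$ be semistable of rank $r$ and degree $d\leq r(g-1)$, and assume that
$e:=h^0(C,E)-r\geq r$. Then $d>0$, so the notation of Section
\ref{sec:bounds} applies. By Proposition \ref{prop:example}, it remains to
derive a contradiction from
\begin{equation}\label{eq:contra}
d-2e\leq2g-3-2s .
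\end{equation}

\medskip
\textbf{Step 1.} We choose a Lazarsfeld--Mukai bundle whose stable factors
satisfy the hypotheses of Lemma \ref{lem:gamma}.

Take $W\subset H^0(C,E)$ minimal with $\dim W-\rk E_W\geq e$. By minimality,
equality holds. Also $\Hom(E_W,\cO_C)=0$. Indeed, a nonzero map would induce a
surjection $W\to\C$ whose kernel generates a sheaf of smaller rank, which
contradicts minimality. Put $r'=\rk E_W$ and $d'=\deg E_W$. Semistability
gives $d'\leq r'd/r\leq d$.

Let $S_1,\dots,S_n$ be the stable factors of $F_W$, and write
\[
\delta(S_i)=-k_i,\qquad \rk S_i=a_i=k_i+l_i,\qquad\gamma_i=\gamma(S_i).
\]
Lemma \ref{lem:LM} gives $k_i,l_i\geq1$. Proposition \ref{prop:top} and
$g\geq 4$ give
\begin{equation}\label{eq:ratio}
a_i/k_i\leq\max\{g\beta,\,1+2\beta\}\leq g/2 .
\end{equation}
By additivity and \eqref{eq:gammaF},
\begin{equation}\label{eq:sums}
\sum k_i=r',\qquad\sum l_i=e,\qquad\sum\gamma_i=d'-2e .
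\end{equation}
Since $e\geq r'$ and $S_1$ has the largest ratio $l_i/k_i$, we have
$l_1\geq k_1$.

\medskip
\textbf{Step 2.} We find $j\neq1$ with $l_j=1$, $a_j\geq3$ and $2a_j>r+1$.

We have $d'-2e\leq(r'/r)(d-2e)$. So by \eqref{eq:sums}, \eqref{eq:contra} and
\eqref{eq:s}, some index $j$ satisfies
\begin{equation}\label{eq:bad}
\frac{\gamma_j}{k_j}\leq\frac{2g-3-2s}{r}
\leq\frac{2(g+1)}{r+1}-\frac5r<\frac{2(g-1)}{r+1}.
\end{equation}
For $r=2$ the second term is at most $g/2-1$, with equality only for odd $g$.
For $r=3$ the third term is $g/2-7/6$. For $r\geq4$ the last term is at most
$2(g-1)/5<g/2-1$, since $g\geq16$. Hence Lemma \ref{lem:gamma}(a) forces
$l_j<k_j$. In particular $j\neq1$, so $k_j\leq r-1$. Now Lemma
\ref{lem:gamma}(b) and \eqref{eq:bad} give $(r+1)l_j<2a_j$, that is,
\[
(r-1)l_j<2k_j\leq2(r-1).
\]
Thus $l_j=1$, $2a_j>r+1$ and $a_j=k_j+1\geq3$.

\medskip
\textbf{Step 3.} We show that $n=2$ and $k_1=1$.

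Write $a=a_j$. Then $g/a<2g/(r+1)<2s$, so \eqref{eq:gamma} gives
\begin{equation}\label{eq:second}
\gamma_j\geq g-3+a-\frac ga>g-2s .
\end{equation}
By \eqref{eq:contra} and \eqref{eq:sums}, it follows that
$\sum_{i\neq j}\gamma_i<g-3<2(g/2-1)$. On the other hand, Lemma
\ref{lem:gamma} gives $\gamma_1\geq k_1(g/2-1)$, and $\gamma_i\geq g/2-1$ for
all $i$. So $n=j=2$ and $k_1=1$. Now \eqref{eq:sums} shows that $r'=a$ and
$a_1=e$.

\medskip
\textbf{Step 4.} We show that $e\leq s$, and conclude.

As $e\geq r\geq a\geq3>1+2\beta$, inequality \eqref{eq:ratio} for $S_1$ says
that $e\leq g\beta$. Suppose that $u:=e-s\geq1$. Then \eqref{eq:contra} reads
$d\leq(2g-2)+(2u-1)$, and so
\[
g+2u-1\leq r(s+1)+r(u-1)=re\leq\frac{gd}{2g-2}<g+2u-1 ,
\]
which is absurd. Thus $r\leq e\leq s$. Expanding $(e-r)(s+1-e)\geq0$ gives
\[
e(r+s+1-e)\geq r(s+1)>g .
\]
By \eqref{eq:mukai}, it follows that $\chi(S_1)\leq e+g/e<r+s+1$. Therefore
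\begin{equation}\label{eq:first}
\gamma_1\geq g+1-r-s .
\end{equation}
Finally, $d\geq d'>\gamma_1+2e\geq g/2-1+2r>g/a+r$. Since $d'\leq ad/r$, we
get
\begin{equation}\label{eq:rest}
d-d'\geq\frac{r-a}{r}\,d\geq\frac ga-\frac gr+r-a .
\end{equation}
Adding \eqref{eq:first}, \eqref{eq:rest} and the first inequality of
\eqref{eq:second}, we obtain
\[
d-2e=\gamma_1+\gamma_2+(d-d')\geq2g-2-s-\frac gr>2g-3-2s .
\]
This contradicts \eqref{eq:contra}.
\end{proof}

\subsection{The case of higher Picard number}\label{sec:picard}
The hypothesis $\Pic(X)=\Z H$ entered only through the integrality of $\delta$
and through the inequality $\ch_1(S)^2\leq(2g-2)\,\delta(S)^2$, which was used
for \eqref{eq:mukai}. The latter holds for every polarized K3 surface by the
Hodge index theorem. So the proof of Theorem \ref{main} applies unchanged
whenever $H$ is ample and $H.D\in H^2\,\Z$ for all divisors $D$ on $X$.

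\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris,
\emph{Geometry of algebraic curves, Volume I}, Springer, 1985.

\bibitem[AFO]{AFO}
M.~Aprodu, G.~Farkas and A.~Ortega,
\emph{Restricted Lazarsfeld--Mukai bundles and canonical curves},
arXiv:1410.0857.

\bibitem[AH]{AH}
A.~Auel and R.~Haburcak,
\emph{Maximal Brill--Noether loci via K3 surfaces}, arXiv:2206.04610.

\bibitem[BF]{BF}
B.~Bakker and G.~Farkas,
\emph{The Mercat conjecture for stable rank $2$ vector bundles on generic
curves}, arXiv:1511.03253.

\bibitem[FO]{FO}
G.~Farkas and A.~Ortega,
\emph{Higher rank Brill--Noether theory on sections of K3 surfaces},
arXiv:1102.0276.

\bibitem[Fe1]{Fe1}
S.~Feyzbakhsh,
\emph{An effective restriction theorem via wall-crossing and Mercat's
conjecture}, arXiv:1608.07825.

\bibitem[Fe2]{Fe2}
S.~Feyzbakhsh,
\emph{Mukai's program (reconstructing a K3 surface from a curve) via
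wall-crossing}, J. Reine Angew. Math. \textbf{765} (2020), 101--137.

\bibitem[FL]{FL}
S.~Feyzbakhsh and C.~Li,
\emph{Higher rank Clifford indices of curves on a K3 surface},
Selecta Math. (N.S.) \textbf{27} (2021); arXiv:1810.10825.

\bibitem[FNO]{FNO}
S.~Feyzbakhsh, A.~Novik and A.~Ortega,
\emph{Butler's conjecture for K3 curves}, arXiv:2611.08333.

\bibitem[HL]{HL}
D.~Huybrechts and M.~Lehn,
\emph{The geometry of moduli spaces of sheaves}, second edition,
Cambridge University Press, 2010.

\bibitem[LN]{LN}
H.~Lange and P.~E.~Newstead,
\emph{Clifford indices for vector bundles on curves}, arXiv:0811.4680.

\bibitem[Lan]{Lan}
A.~Langer,
\emph{Semistable sheaves in positive characteristic},
Ann. of Math. (2) \textbf{159} (2004), 251--276.

\bibitem[Laz]{Laz}
R.~Lazarsfeld,
\emph{Brill--Noether--Petri without degenerations},
J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[LC]{LC}
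M.~Lelli-Chiesa,
\emph{Stability of rank-$3$ Lazarsfeld--Mukai bundles on K3 surfaces},
arXiv:1112.2938.

\bibitem[Me]{Me}
V.~Mercat,
\emph{Clifford's theorem and higher rank vector bundles},
Internat. J. Math. \textbf{13} (2002), 785--796.

\bibitem[Mu]{Mu}
S.~Mukai,
\emph{Symplectic structure of the moduli space of sheaves on an abelian or K3
surface}, Invent. Math. \textbf{77} (1984), 101--116.

\end{thebibliography}

\end{document}
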